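\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\renewcommand{\refname}{\normalfont\normalsize REFERENCES}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\begin{document}

\begin{flushleft}\bfseries\Large
Thermal Equilibrium with the Slepian Potential: An Exact Solution
with Finite Correlation Length
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vskip10pt

\begin{flushright}
\begin{minipage}[t]{0.93\textwidth}\small
{\bfseries Abstract.} --
We study a classical particle in a one-dimensional box of length $L$
with a stationary Gaussian potential whose correlations vanish beyond
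a distance $a$. The potential is the moving increment of a Wiener
process. We determine the distribution of the free energy and all
correlation functions of the Gibbs state exactly, for every
temperature and every $L$ and $a$. The solution of the Wiener potential
by Broderix and Kree is the case $L\le a$. For longer boxes the
solution rests on the quantum Toda chain. The Mellin transform of the
partition sum is an explicit integral of gamma functions, which also
gives the sharp upper tail of the free energy. On the half axis with a
constant force we express all positive integer moments as finite sums
over partitions, and we identify the law of the partition sum with the
limiting normalized trace of a geometric Dyson Brownian motion.
\end{minipage}
\end{flushright}\vskip20pt

A particle in a random potential is the simplest system on which
replica approximations \cite{MP,Engel} can be tested, but few such
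potentials have been solved at positive temperature. For the Wiener
potential, Broderix and Kree \cite{BK} found the density of the free
energy and all correlation functions of the Gibbs state in a box.
Closely related exponential functionals had been treated by Yor
\cite{Yor} and, on the half axis, by Dufresne \cite{Duf} and Opper
\cite{Opp}. Later work has refined this solution \cite{CMY,ML,DGL} and
has treated L\'evy potentials \cite{PS} and a logarithmically
correlated potential on the circle \cite{FB}. In all these models the
correlations extend over the whole system. A potential with a finite
range of correlations has been handled at \emph{zero} temperature:
Slepian \cite{Sle} found the law of the maximum of the moving increment
of a Wiener process over an interval shorter than the range, and Shepp
\cite{She} gave a determinantal integral for longer intervals. To our
knowledge no stationary Gaussian potential of finite range on the
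continuum has been solved at positive temperature in a box longer than
that range.

This letter has two aims. The first is to solve Slepian's potential in
a box of any length and at any temperature, in the same sense in which
\cite{BK} solves the Wiener potential. The results are (\ref{MAIN}) and
(\ref{DENS}) for the free energy and (\ref{CORR}) for the Gibbs state.
We use Shepp's idea of cutting the Wiener path into pieces, together
with the harmonic analysis of the Toda chain that O'Connell \cite{OC}
applied to directed polymers. The second aim is to treat an infinite
system, the half axis with a constant force, by an independent method.
The results there are (\ref{MOM}) and (\ref{LAW}).

Let $W$ be a standard Wiener process and let $a>0$. The potential and
its covariance are
\begin{equation}\label{POT}
 U(x):=\frac{W(x+a)-W(x)}{\sqrt2},\qquad
 \av{U(x)U(y)}=\tfrac12\max(a-|x-y|,0).
\end{equation}
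At inverse temperature $\beta$ the partition sum of the box
$0\le x\le L$ is $Z:=\int_0^L\dd x\,\e^{-\beta U(x)}$, the free energy
is $F:=-\beta^{-1}\ln Z$, and the Gibbs state is
$\Omega(x):=\e^{-\beta U(x)}/Z$. The potential $V(x)=W(x)-W(L)/2$ of
\cite{BK} has covariance $(L/2-|x-y|)/2$. For $L\le a$, therefore, $U$
has the law of $V$ plus an independent Gaussian constant of variance
$a/2-L/4$, and the two models are equivalent. For $L>a$ the increments
of $U$ are no longer independent, and the Fokker-Planck equation of
\cite{BK} does not apply.

We measure lengths in units of $2/\beta^2$ and put $t:=\beta^2a/2$ and
$\ell:=\beta^2L/2$. Then $-\beta U$ becomes $S(x):=B(x+t)-B(x)$, with a
standard Wiener process $B$. The scaled quantities
\begin{equation}
 z:=\int_0^\ell\dd x\,\e^{S(x)},\qquad f:=-\ln z,\qquad
 \omega(x):=\e^{S(x)}/z
\end{equation}
give back $\beta F=f+\ln(\beta^2/2)$ and
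$\Omega(x)=(\beta^2/2)\,\omega(\beta^2x/2)$. We write
\begin{equation}
 \ell=(N-1)t+\tau,\qquad N:=\lceil L/a\rceil,\qquad 0<\tau\le t .
\end{equation}
For a vector $x$ we abbreviate $[x]:=\sum_jx_j$ and $x^2:=\sum_jx_j^2$.
A scalar added to a vector is added to each component.

The first step turns the memory of $S$ into a nearest-neighbour
interaction. For real $h$ define
$X_j(\sigma):=B((j-1)t+\sigma)+(j-1)h$, where $1\le j\le N+1$ and
$0\le\sigma\le t$. Then
\begin{equation}\label{FOLD}
 \e^hz=\int_0^\tau\dd\sigma\sum_{j=1}^{N}\e^{X_{j+1}(\sigma)-X_j(\sigma)}
      +\int_\tau^t\dd\sigma\sum_{j=1}^{N-1}\e^{X_{j+1}(\sigma)-X_j(\sigma)},
\end{equation}
and the pieces are tied together by $X_1(0)=0$ and
$X_{j+1}(0)=X_j(t)+h$. Condition on $w_j:=X_j(\tau)$ and $y_j:=X_j(t)$
for $j\le N$, and on $v:=X_{N+1}(\tau)$. The joint density of these
values is a product of free heat kernels, and between them the pieces
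are independent Brownian bridges. Let $k^{(n)}_\sigma$ be the kernel of
$\e^{\sigma\cH_n}$, where
\begin{equation}
 \cH_n:=\frac12\sum_{j=1}^n\partial_{x_j}^2
        -\sum_{j=1}^{n-1}\e^{x_{j+1}-x_j}
\end{equation}
is, up to its sign, the Hamiltonian of the open Toda chain. The
Feynman-Kac formula yields
\begin{equation}\label{FK}\begin{split}
 \av{\exp(-\e^hz)}&=\int_\R\dd v\,G(h,v),\\
 G(h,v)&:=\int_{\R^N}\dd y\int_{\R^N}\dd w\;
 k^{(N+1)}_\tau\big((0,y+h),(w,v)\big)\,k^{(N)}_{t-\tau}(w,y).
\end{split}\end{equation}

The eigenfunctions of $\cH_n$, with eigenvalue $\lambda^2/2$, are the
Whittaker functions $\psi_\lambda(x)$, where $\lambda\in\mathbb{C}^n$
and $x\in\R^n$. They are given by $\psi_\lambda(x)=\e^{\lambda x}$ for
$n=1$ and by Givental's recursion \cite[Sec.~2]{OC}
\begin{equation}
 \psi_{\lambda}(x)=\int_{\R^{n-1}}\dd y\;
 \psi_{\lambda_1,\dots,\lambda_{n-1}}(y)
 \exp\Big\{\lambda_n([x]-[y])
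 -\sum_{j=1}^{n-1}\big(\e^{y_j-x_j}+\e^{x_{j+1}-y_j}\big)\Big\}.
\end{equation}
From the recursion one reads off
$|\psi_\lambda|\le\psi_{\mathrm{Re}\,\lambda}$, the shift rules
$\psi_{\lambda+p}(x)=\e^{p[x]}\psi_\lambda(x)$ and
$\psi_\lambda(x+h)=\e^{h[\lambda]}\psi_\lambda(x)$, and the reflection
rule $\psi_\lambda(x_1,\dots,x_n)=\psi_{-\lambda}(-x_n,\dots,-x_1)$.

We need two published facts about these functions. The first is the
Plancherel theorem \cite{KL}, \cite[Sec.~2]{OSZ}. The transform with
kernel $\psi_\lambda(x)$ maps $L^2(\R^n)$ isometrically onto the
symmetric functions in $L^2(i\R^n,\fs_n(\lambda)\dd\lambda)$, where
\[
 \fs_n(\lambda):=\frac1{(2\pi i)^nn!}
 \prod_{j\ne k}\frac1{\Gamma(\lambda_j-\lambda_k)} .
\]
Hence, for $\sigma>0$,
\begin{equation}\label{HEAT}
 k^{(n)}_\sigma(x,x')=\int_{(p+i\R)^n}\dd\lambda\,\fs_n(\lambda)\,
 \e^{\sigma\lambda^2/2}\,\psi_\lambda(x)\,\psi_{-\lambda}(x').
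\end{equation}
The theorem gives $p=0$. Any real $p$ is allowed, because by the shift
rule the integral over $[\lambda]$ is Gaussian.

The second fact is Stade's integral \cite{Sta}, which in this
normalization is proved in \cite[Sec.~3]{OSZ}. Let
$\lambda\in\mathbb{C}^{N+1}$ and $\gamma\in\mathbb{C}^N$ satisfy
$\mathrm{Re}(\lambda_j-\gamma_k)>0$ for all $j,k$, and put
$\Pi(\lambda,\gamma):=\prod_{j,k}\Gamma(\lambda_j-\gamma_k)$. Then
\begin{equation}\label{STADE}\begin{split}
 \int_{\R^N}\dd w\,\psi_{-\lambda}(w,v)\,\psi_\gamma(w)
 &=\e^{v([\gamma]-[\lambda])}\,\Pi(\lambda,\gamma),\\
 \int_{\R^N}\dd y\,\psi_{\lambda}(0,y+h)\,\psi_{-\gamma}(y)
 &=\e^{h[\gamma]}\,\Pi(\lambda,\gamma).
\end{split}\end{equation}
The second line follows from the first by reflection and a shift.

We can now state the result for the free energy. On the hyperplane
$[\xi]=0$ of $\R^n$ define the positive measure
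\begin{equation}
 \fm_n(\dd\xi):=\frac{\delta([\xi])\,\dd^n\xi}{(2\pi)^{n-1}n!}
 \prod_{j<k}\frac{(\xi_j-\xi_k)\sinh\pi(\xi_j-\xi_k)}{\pi},
\end{equation}
so that $\fm_1$ is the unit mass at $0$. Put $d:=N(N+1)$ and
$\kappa:=\tau/(N+1)+(t-\tau)/N$. \emph{For all $t,\ell>0$ and all
complex $s$ with $\mathrm{Re}\,s>0$,}
\begin{equation}\label{MAIN}\begin{split}
 \av{z^{-s}}=\frac{\e^{\kappa s^2/2}}{\Gamma(s)}
 \int\fm_{N+1}(\dd\xi)\int\fm_N(\dd\eta)\;
 &\e^{-\tau\xi^2/2-(t-\tau)\eta^2/2}\\
 &\times\prod_{j=1}^{N+1}\prod_{k=1}^N
 \Gamma\Big(\frac sd+i(\xi_j-\eta_k)\Big)^{2}.
\end{split}\end{equation}
\emph{The free energy $f$ has a smooth density, which for any $b>0$
equals}
\begin{equation}\label{DENS}
 P(f)=\int_\R\frac{\dd\nu}{2\pi}\,\e^{-(b+i\nu)f}\av{z^{-b-i\nu}} .
\end{equation}

To prove this, suppose first that $\tau<t$, and fix $b>0$. Insert
(\ref{HEAT}) twice into (\ref{FK}). For the first kernel use the
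variable $\lambda$ on the lines $\mathrm{Re}\,\lambda_j=-b/(N+1)$, and
for the second use $\gamma$ on $\mathrm{Re}\,\gamma_k=-b/N$. Then
$\mathrm{Re}(\lambda_j-\gamma_k)=b/d>0$. The resulting integral
converges absolutely. Indeed, we may bound each Whittaker function by
its value at the real part of its index, after which the integrals over
$w$ and $y$ are finite by (\ref{STADE}). The densities $\fs_n$ grow
only exponentially and are controlled by the Gaussian factors. We may
therefore integrate over $w$ and $y$ first and obtain
\begin{equation}\label{GMB}
 G(h,v)=\int\dd\lambda\,\fs_{N+1}(\lambda)\int\dd\gamma\,\fs_N(\gamma)\,
 \e^{\tau\lambda^2/2+(t-\tau)\gamma^2/2}\,
 \e^{h[\gamma]+v([\gamma]-[\lambda])}\,\Pi(\lambda,\gamma)^2 .
\end{equation}
Separate the centres of mass by
\[
 \lambda=-\frac{b+i\nu'}{N+1}+i\xi,\qquad
 \gamma=-\frac{b+i\nu}{N}+i\eta,\qquad [\xi]=[\eta]=0 .
\]
Since $|\Gamma(iu)|^{-2}=u\sinh(\pi u)/\pi$ for real $u$, equation
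(\ref{GMB}) becomes
\begin{align*}
 \e^{bh}G(h,v)&=\int_{\R^2}\frac{\dd\nu\,\dd\nu'}{(2\pi)^2}\,
 \e^{-i\nu h+i(\nu'-\nu)v}\,g(\nu,\nu'),\\
 g(\nu,\nu')&:=\int\fm_{N+1}(\dd\xi)\int\fm_N(\dd\eta)\,
 \e^{\tau\lambda^2/2+(t-\tau)\gamma^2/2}\,\Pi(\lambda,\gamma)^2 .
\end{align*}
The function $g$ is analytic with Gaussian decay in a strip around
$\R^2$, so it is a Schwartz function. With $s=b+i\nu$, Fourier
inversion gives $\int\dd h\,\dd v\,\e^{sh}G(h,v)=g(\nu,\nu)$. By
(\ref{FK}) the left side is $\Gamma(s)\av{z^{-s}}$; here we use
Tonelli's theorem for $\nu=0$ and then Fubini's for all $\nu$. At
$\nu'=\nu$ we have
\[
 \lambda_j-\gamma_k=\frac sd+i(\xi_j-\eta_k),\qquad
 \lambda^2=\frac{s^2}{N+1}-\xi^2,\qquad \gamma^2=\frac{s^2}N-\eta^2 .
\]
This is (\ref{MAIN}).

It remains to let $\tau\uparrow t$. By Stirling's formula, for every
$\epsilon>0$ the product of gamma functions in (\ref{MAIN}) is bounded
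in modulus by a constant times
\[
 \exp\Big\{C(|\xi|+|\nu|)-(\pi-\epsilon)(N+1)\sum_k|\eta_k|\Big\}.
\]
The density of $\fm_N$ is at most a constant times
$\exp\{(\pi+\epsilon)(N-1)\sum_k|\eta_k|\}$. Thus the integral over
$\eta$ converges without its Gaussian factor, and dominated convergence
applies to the right side of (\ref{MAIN}). It applies to the left side
because $z$ increases with $\ell$. The same bound shows that
$\av{z^{-b-i\nu}}$ has Gaussian decay in $\nu$, which proves
(\ref{DENS}).

For $L\le a$ we have $N=1$, and (\ref{MAIN}) reduces to
\begin{equation}\label{N1}
 \av{z^{-s}}=\frac{\e^{(t-\ell/2)s^2/2}}{4\pi^2\,\Gamma(s)}
 \int_0^\infty\dd\xi\,\xi\sinh(\pi\xi)\,\e^{-\ell\xi^2/4}\,
 \Gamma\Big(\frac{s+i\xi}2\Big)^2\Gamma\Big(\frac{s-i\xi}2\Big)^2 .
\end{equation}
The factor $\e^{(t-\ell/2)s^2/2}$ comes from the Gaussian constant by
which $U$ differs from $V$. The rest agrees with \cite{BK}. In our
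variables the density of $f$ found there can be written as
\[
 \frac2{\pi^2}\,K_0(2\e^f)\int_0^\infty\dd\xi\,\xi\sinh(\pi\xi)\,
 \e^{-\ell\xi^2/4}K_{i\xi}(2\e^f),
\]
and the Mellin transform of $K_0K_{i\xi}$ produces the gamma functions
in (\ref{N1}).

Although (\ref{MAIN}) is an integral of dimension $2N-1$, it gives the
upper tail of the free energy in closed form for every $N$. Let
$\tau<t$ and define
\begin{equation}\label{CN}
 C_n(\sigma):=\int\fm_n(\dd\xi)\,\e^{-\sigma\xi^2/2}
 =\frac{\e^{\pi^2n(n^2-1)/(6\sigma)}\prod_{k=1}^{n-1}k!}
       {\sqrt n\,(2\pi\sigma)^{(n-1)/2}\,\sigma^{n(n-1)/2}} .
\end{equation}
To evaluate this integral, restore the Gaussian centre of mass and
expand $\prod_{j<k}2\sinh\pi(\xi_j-\xi_k)$ as an alternating sum of
$n!$ exponentials. The Vandermonde polynomial is harmonic, so its
Gaussian average is its value at the mean. All $n!$ terms are then
equal, and they sum to (\ref{CN}).

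For real $s$ put $f_s:=\kappa s+\ln(s/d^2)$. In (\ref{DENS}) take $b=s$
and $f=f_s$, and divide by
$\e^{\kappa s^2/2-sf_s}\Gamma(s/d)^{2d}/\Gamma(s)$. For fixed real $u$
one has $\Gamma(c+iu)/\Gamma(c)\sim c^{iu}$ as $c\to\infty$, and the
$d$ numbers $\xi_j-\eta_k$ sum to zero. All phases therefore cancel as
$s\to\infty$, and the integrand tends to
$\e^{-\kappa\nu^2/2-\tau\xi^2/2-(t-\tau)\eta^2/2}/2\pi$. The
convergence is dominated, since $|\Gamma(c+iu)|\le\Gamma(c)$, and
$|\Gamma(s)/\Gamma(s+i\nu)|^2\le\cosh\pi\nu$ for $s\ge1/2$. Stirling's
formula now gives
\begin{equation}\label{TAIL}
 P(f_s)\sim\frac{C_{N+1}(\tau)\,C_N(t-\tau)}{2\pi}\,
 \sqrt{\frac s\kappa}\,\Big(\frac{2\pi d}s\Big)^{d}\,
 \e^{-\kappa s^2/2-s},\qquad s\to\infty .
\end{equation}
In particular
$\ln P(f)=-f^2/(2\kappa)+\kappa^{-1}f\ln f+O(f)$.

We turn to the Gibbs state. Write the points
$x_1,\dots,x_J\in(0,\ell]$ as $x_p=(j_p-1)t+\sigma_p$ with
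$0<\sigma_p\le t$, and label them so that
$\sigma_1\le\dots\le\sigma_J$. Let $I$ be the number of $\sigma_p$ not
exceeding $\tau$. Denote by $O_j$ multiplication by the Toda coupling
$\e^{x_{j+1}-x_j}$, and let $\mathcal K$ and $\mathcal K'$ be the
kernels of
\begin{align*}
 &\e^{\sigma_1\cH_{N+1}}\,O_{j_1}\,\e^{(\sigma_2-\sigma_1)\cH_{N+1}}
  \cdots O_{j_I}\,\e^{(\tau-\sigma_I)\cH_{N+1}},\\
 &\e^{(\sigma_{I+1}-\tau)\cH_N}\,O_{j_{I+1}}\,
  \e^{(\sigma_{I+2}-\sigma_{I+1})\cH_N}
  \cdots O_{j_J}\,\e^{(t-\sigma_J)\cH_N},
\end{align*}
respectively. If a line contains no $O_j$, it stands for the
corresponding kernel in (\ref{FK}). \emph{The $J$-point correlation
function is}
\begin{equation}\label{CORR}
 \av{\prod_{p=1}^J\omega(x_p)}=\frac1{(J-1)!}
 \int_{\R^2}\dd h\,\dd v\int_{\R^{2N}}\dd y\,\dd w\;
 \mathcal K\big((0,y+h),(w,v)\big)\,\mathcal K'(w,y).
\end{equation}
To see this, use $(J-1)!\,z^{-J}=\int\dd h\,\e^{Jh}\exp(-\e^hz)$ and
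$\e^{h+S(x_p)}=\e^{X_{j_p+1}(\sigma_p)-X_{j_p}(\sigma_p)}$, and repeat
the argument for (\ref{FK}). All integrands are nonnegative. Together
with (\ref{HEAT}), this expresses every correlation function as a
finite-dimensional integral of known functions. Since $\omega$ is a
random probability measure on a compact interval, these functions
determine its law.

Next we remove the right wall and confine the particle by a constant
force, so that the potential is $U(x)+\phi x$ on $x\ge0$ with $\phi>0$.
The scaled partition sum is
\begin{equation}
 z_\infty:=\int_0^\infty\dd x\,\e^{S(x)-\theta x},\qquad
 \theta:=2\phi/\beta .
\end{equation}
For a partition $\mu$ let $\mu'$ be its transpose. For the box $(j,k)$
in row $j$ and column $k$ of its diagram put
$h_{jk}:=\mu_j-k+\theta(\mu'_k-j)$. \emph{For all $t,\theta>0$ and all
integers $m\ge1$,}
\begin{equation}\label{MOM}
 \av{z_\infty^m}=m!\,\e^{mt/2}\sum_{|\mu|=m}\;\prod_{(j,k)\in\mu}
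 \frac{\e^{t(k-1)-\theta t(j-1)}}{(h_{jk}+1)(h_{jk}+\theta)} .
\end{equation}
Up to the factor $(\e^{t/2}/\theta)^m$, this is an average over the
Jack-Plancherel measure \cite{Ker}.

These moments grow too fast for Carleman's criterion, so we identify
the law separately. Consider the geometric Dyson Brownian motion
\begin{equation}\label{DYSON}
 \dd\Lambda_p=\Lambda_p\,\dd B_p
 +\theta\sum_{q\ne p}\frac{\Lambda_p\Lambda_q}{\Lambda_p-\Lambda_q}\,\dd t,
 \qquad p=1,\dots,r,
\end{equation}
driven by independent Wiener processes $B_p$. Apart from a common
constant drift, the $\ln\Lambda_p$ form the radial Heckman-Opdam
process of type $A$ with multiplicity $\theta$. For every $\theta>0$
its equation has a unique global solution from any ordered starting
point, coinciding coordinates included \cite{CL,Sch}. \emph{If all
$\Lambda_p(0)=1$, then}
\begin{equation}\label{LAW}
 \frac1r\sum_{p=1}^r\Lambda_p(t)\;\longrightarrow\;
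 \theta\,\e^{-t/2}z_\infty\qquad\text{\emph{in law as }}r\to\infty .
\end{equation}
Thus the correlation length plays the role of time. For $\theta=1$ the
$\Lambda_p$ are rescaled squared singular values of Brownian motion on
$\mathrm{GL}_r(\mathbb C)$. In that case the limiting dynamics and its
characteristic polynomial were constructed by Assiotis and Mirsajjadi
\cite{AM}. We have not found the connection with a one-dimensional
random potential in the literature.

Both results follow from an evolution equation in $t$ for a gas of hard
rods of length $t$. A configuration $\cX$ consists of an integer
$k\ge0$ and coordinates $0<y_1<\dots<y_k$. Its $j$-th rod is
$[x_j,x_j+t]$, where $x_j:=y_j+(j-1)t$, so the rods do not overlap. We
give it the weight
\begin{equation}\label{WEIGHT}
 A_t(\cX):=\prod_{j=1}^k\e^{S(x_j)-t/2-\theta x_j}
 =\exp\Big\{Y_t(\cX)-\frac{kt}2-\theta[y]-\frac{\theta t}2k(k-1)\Big\},
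\end{equation}
where $Y_t(\cX)$ is the integral of $\dd B$ over the rods. The grand
partition sum is $\cE(u):=\int\dd\cX\,u^kA_t(\cX)$, where $\int\dd\cX$
includes the sum over $k$. It satisfies $\cE(0)=1$ and
$\cE'(0)=\e^{-t/2}z_\infty$, and at $t=0$ it equals $\e^{u/\theta}$.
For $n\ge1$ the $L^n$ norm of $A_t(\cX)$ is at most
$\e^{(n-1)kt/2-\theta[y]}$, and $\int\dd y\,\e^{-\theta[y]}=1/(\theta^kk!)$.
Hence $\cE$ is entire. Its series, also with extra powers of $k$
inserted, converges in every $L^n$, locally uniformly in $u$ and $t$.

The covariance $c_t(\cX,\cX')$ of $Y_t(\cX)$ and $Y_t(\cX')$ is the
total length of overlap of the two configurations. As a function of
$t$ at fixed $y,y'$ it is piecewise linear, with slope at most
$k^2+k'^2$ in modulus. The key identity holds for each realization of
the disorder:
\begin{equation}\label{SWAP}
 \int\dd\cX\,\dd\cX'\,u^ku'^{k'}\,\partial_tc_t(\cX,\cX')\,
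 A_t(\cX)A_t(\cX')=-R_{u,u'}\big[\cE(u)\cE(u')\big],
\end{equation}
where $R_{u,u'}:=uu'(u-u')^{-1}(\partial_u-\partial_{u'})$, extended to
$u=u'$ by continuity on symmetric functions.

We prove it by an exchange argument of the kind used for
non-intersecting paths \cite{GV}. Fix the set of all left end points of
the two configurations, and number the rods from left to right. Let
$\epsilon_i=+1$ if rod $i$ belongs to $\cX$ and $\epsilon_i=-1$
otherwise. No three rods can overlap pairwise, so the rods fall into
chains in which only consecutive rods overlap. The admissible signs are
exactly those that alternate along each chain, and the product
$A_t(\cX)A_t(\cX')$ does not depend on them.

At fixed $y$, the $j$-th rod of a configuration has its left end moving
with speed $j-1$ and its right end with speed $j$. If rods $i$ and
$i+1$ overlap, their overlap therefore grows at the rate
$\epsilon_i(\epsilon_1+\dots+\epsilon_i)$. Take a chain of $n$ rods
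with first sign $\epsilon$, and let $\delta$ be the sum of all signs to
its left. The rates along the chain add up to $(n-1)/2$ for odd $n$ and
to $n/2+\epsilon\delta$ for even $n$. Reversing the signs of an even
chain changes neither $k$, nor $k'$, nor $\delta$ for any chain. So the
terms $\epsilon\delta$ cancel in the sum over signs, and
$\partial_tc_t$ may be replaced by the sum $n_*$ of
$\lfloor n/2\rfloor$ over all chains. If there are $n_{\rm e}$ even and
$n_{\rm o}$ odd chains, the sum of $u^ku'^{k'}$ over the signs is
\[
 2^{n_{\rm e}}(u+u')^{n_{\rm o}}(uu')^{n_*} .
\]
The operator $R_{u,u'}$ multiplies this polynomial by $-n_*$.
Integrating over the end points gives (\ref{SWAP}).

Now let $u_1,\dots,u_r\ge0$, so that $\cE(u_p)\ge1$. Let $\varphi$ be a
smooth function of $\cE(u_1),\dots,\cE(u_r)$ with polynomially bounded
partial derivatives $\varphi_p,\varphi_{pq},\dots$, and write
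$Q(u,u'):=R_{u,u'}[\cE(u)\cE(u')]$. We claim that
\begin{equation}\label{EVOL}
 \partial_t\av\varphi=-\av{\frac\theta2\sum_p\varphi_p\,u_p^2\,\cE''(u_p)
 +\frac12\sum_{p,q}\varphi_{pq}\,Q(u_p,u_q)} .
\end{equation}
We compare $t$ and $t'$ by Kahane's interpolation \cite{Kah}. For
$0\le\alpha\le1$, replace $Y_t$ in the last expression of
(\ref{WEIGHT}) by $\sqrt{1-\alpha}\,Y_t+\sqrt\alpha\,\tilde Y_{t'}$,
with an independent copy $\tilde Y$, and replace the explicit $t$ by
$(1-\alpha)t+\alpha t'$. Call the new weight $A^\alpha$. Gaussian
integration by parts shows that
\begin{align*}
 \av\varphi_{t'}-\av\varphi_t=\int_0^1\dd\alpha\,\Big\langle
 &-\frac\theta2(t'-t)\sum_p\varphi_p
   \int\dd\cX\,u_p^k\,k(k-1)A^\alpha(\cX)\\
 &+\frac12\sum_{p,q}\varphi_{pq}\int\dd\cX\,\dd\cX'\,u_p^ku_q^{k'}
   (c_{t'}-c_t)\,A^\alpha(\cX)A^\alpha(\cX')\Big\rangle,
\end{align*}
where the derivatives of $\varphi$ are also evaluated with $A^\alpha$.
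Divide by $t'-t$ and let $t'\to t$. Each $A^\alpha(\cX)$ converges in
every $L^n$, and the limiting field has the law of $A_t$. The difference
quotient of $c_t$ converges for almost all $(\cX,\cX')$ and is bounded
by $k^2+k'^2$. The $L^n$ bounds above give dominated convergence, and
(\ref{SWAP}) then yields (\ref{EVOL}). They also show that the right
side of (\ref{EVOL}) is continuous in $t$ and the $u_p$.

Two choices of $\varphi$ turn (\ref{EVOL}) into a closed equation. Put
\[
 \Delta:=\frac12\sum_pu_p^2\partial_{u_p}^2,\qquad
 R:=\sum_{p<q}R_{u_p,u_q},
\]
and define $\Phi:=\av{\prod_p\cE(u_p)}$ and
$\Phi^*:=\av{\prod_p\cE(u_p)^{-\theta}}$. Then
\begin{align}
 \partial_t\Phi&=-(\theta\Delta+R)\,\Phi,
 &\Phi|_{t=0}&=\e^{[u]/\theta},\label{BACK}\\
 \partial_t\Phi^*&=(\Delta+\theta R)\,\Phi^*,
 &\Phi^*|_{t=0}&=\e^{-[u]}.\label{FORW}
\end{align}
The first equation is immediate, since there $\varphi_{pp}=0$. For the
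second, the terms with $p\ne q$ give $\theta R\Phi^*$. In the diagonal
terms we use $Q(u,u)=u^2(\cE\cE''-\cE'^2)$ and
\[
 \frac{\theta^2}2\,u^2\cE^{-\theta-1}\cE''
 -\frac{\theta(\theta+1)}2\,\cE^{-\theta-2}Q(u,u)
 =\frac12u^2\,\partial_u^2\,\cE^{-\theta} .
\]

Equation (\ref{BACK}) is solved by the Jack polynomials $J_\mu$ with
parameter $\theta$. We take $r=m$ and quote three facts from
\cite{Stan}, for $|\mu|=m$:
\[
 (\theta\Delta+R)J_\mu=\big(\theta\,n(\mu')-n(\mu)\big)J_\mu,\qquad
 \frac{[u]^m}{\theta^mm!}=\sum_{|\mu|=m}\frac{J_\mu}{j_\mu},
\]
and the coefficient of $u_1\cdots u_m$ in $J_\mu$ is $m!$. Here
$n(\mu):=\sum_j(j-1)\mu_j$, and $j_\mu$ is the product over all boxes
of $(\theta\,\mathrm{arm}+\mathrm{leg}+1)
(\theta\,\mathrm{arm}+\mathrm{leg}+\theta)$. The part of $\Phi$ of
degree $m$ obeys a finite linear system of differential equations in
$t$, and hence equals
$\sum_\mu\e^{t(n(\mu)-\theta n(\mu'))}J_\mu/j_\mu$. The coefficient of
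$u_1\cdots u_m$ in $\Phi$ is $\e^{-mt/2}\av{z_\infty^m}$. Replacing
$\mu$ by its transpose gives (\ref{MOM}).

In (\ref{FORW}), the operator $\Delta+\theta R$ is the generator of
(\ref{DYSON}). The function $\Phi^*$ is symmetric and smooth in $u$,
continuously differentiable in $t$, and bounded by $1$. By It\^o's
formula, $\Phi^*(t-\sigma,\Lambda(\sigma))$ is a bounded martingale for
$0\le\sigma\le t$. Therefore
\begin{equation}\label{DUAL}
 \av{\prod_{p=1}^r\cE(u_p)^{-\theta}}
 =\mathbb E\Big[\e^{-\sum_p\Lambda_p(t)}\,\Big|\,\Lambda(0)=u\Big].
\end{equation}
Choose all $u_p=\rho/r$ with $\rho>0$. As (\ref{DYSON}) is invariant
under rescaling of $\Lambda$, the right side is the Laplace transform
at $\rho$ of the average in (\ref{LAW}). On the left,
$\cE(\rho/r)^{-\theta r}$ is at most $1$ and tends to
$\exp(-\rho\,\theta\,\e^{-t/2}z_\infty)$. The continuity theorem for
Laplace transforms proves (\ref{LAW}).

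These results show what a finite correlation length adds to the Wiener
problem. In the box, each further length $a$ adds one particle to the
Toda chain, and the Bessel functions of \cite{BK} describe the chain of
two particles. On the half axis, the replicas in (\ref{MOM}) can be
read as forming groups of sizes $\mu_1,\mu_2,\dots$, placed one
correlation length apart. The term with a single group is
$\e^{m^2t/2}\,\Gamma(\theta)/\Gamma(\theta+m)$, and it dominates as
$a\to\infty$. This is the value given by Dufresne's inverse gamma law
\cite{Duf}, since the weight $\e^{mS(0)}$ raises the drift $\theta$ to
$\theta+m$. At finite $a$ every partition contributes. We have not
extracted the limit $L/a\to\infty$ from (\ref{MAIN}), nor repeated the
variational calculation of \cite{BK} for the potential (\ref{POT}).
Equations (\ref{MAIN}), (\ref{CORR}) and (\ref{MOM}) supply the exact
values against which such a calculation for short-range disorder can be
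tested.

\begin{thebibliography}{99}\small\itemsep0pt
\bibitem{MP} M. M\'ezard and G. Parisi, J. Phys. I France {\bf 1}
 (1991) 809; {\bf 2} (1992) 2231.
\bibitem{Engel} A. Engel, Nucl. Phys. B {\bf 410} (1993) 617.
\bibitem{BK} K. Broderix and R. Kree, \emph{Thermal equilibrium with
 the Wiener potential: testing the replica variational approximation},
 arXiv:cond-mat/9507099 (1995).
\bibitem{Yor} M. Yor, Adv. Appl. Probab. {\bf 24} (1992) 509.
\bibitem{Duf} D. Dufresne, Scand. Actuar. J. (1990) 39.
\bibitem{Opp} M. Opper, J. Phys. A {\bf 26} (1993) L719.
\bibitem{CMY} A. Comtet, C. Monthus and M. Yor, J. Appl. Probab.
 {\bf 35} (1998) 255.
\bibitem{ML} C. Monthus and P. Le Doussal, Phys. Rev. E {\bf 65}
 (2002) 066129.
\bibitem{DGL} A. Dunlap, Y. Gu and L. Li, Ann. Henri Poincar\'e
 {\bf 24} (2023) 2537.
\bibitem{PS} P. Patie and M. Savov, Electron. J. Probab. {\bf 23}
 (2018) no.~75.
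\bibitem{FB} Y. V. Fyodorov and J.-P. Bouchaud, J. Phys. A {\bf 41}
 (2008) 372001; G. Remy, Duke Math. J. {\bf 169} (2020) 177.
\bibitem{Sle} D. Slepian, Ann. Math. Statist. {\bf 32} (1961) 610.
\bibitem{She} L. A. Shepp, Ann. Math. Statist. {\bf 42} (1971) 946.
\bibitem{OC} N. O'Connell, Ann. Probab. {\bf 40} (2012) 437.
\bibitem{KL} S. Kharchev and D. Lebedev, J. Phys. A {\bf 34} (2001)
 2247; K. K. Kozlowski, Commun. Math. Phys. {\bf 334} (2015) 223.
\bibitem{OSZ} N. O'Connell, T. Sepp\"al\"ainen and N. Zygouras,
 Invent. Math. {\bf 197} (2014) 361.
\bibitem{Sta} E. Stade, Amer. J. Math. {\bf 123} (2001) 121.
\bibitem{Ker} S. V. Kerov, Funct. Anal. Appl. {\bf 34} (2000) 41.
\bibitem{CL} E. C\'epa and D. L\'epingle, ESAIM Probab. Stat. {\bf 5}
 (2001) 203.
\bibitem{Sch} B. Schapira, Probab. Theory Relat. Fields {\bf 138}
 (2007) 495.
\bibitem{AM} T. Assiotis and Z. S. Mirsajjadi, arXiv:2408.00717 (2024);
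 arXiv:2605.06429 (2026).
\bibitem{GV} I. Gessel and G. Viennot, Adv. Math. {\bf 58} (1985) 300.
\bibitem{Kah} J.-P. Kahane, Ann. Sci. Math. Qu\'ebec {\bf 9} (1985) 105.
\bibitem{Stan} R. P. Stanley, Adv. Math. {\bf 77} (1989) 76.
\end{thebibliography}

\end{document}
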